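\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\DtN}{\operatorname{DtN}}
\newcommand{\Cp}{\mathbb C_{\ge0}}

\title{The Helmholtz Dirichlet-to-Neumann operator on a sphere\\ by two integrations by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"a\ss le and Sauter proved sign and continuity estimates for the exterior Helmholtz Dirichlet-to-Neumann operator on a sphere, in every dimension and for all wavenumbers in the closed right half-plane. Their proof uses Nicholson's integral, monotonicity theorems for Hankel functions and the maximum principle. We replace these by one elementary lemma, which integrates a differential equation along a horizontal line and along a ray. This gives their theorem and their sharp eigenvalue bounds in full. It also gives a better lower bound and continuity in operator norm.
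\end{abstract}

\section{Results}

Let $n\ge2$, $R>0$, $S_R=\{x\in\mathbb R^n:|x|=R\}$ and $\Cp=\{s:\Re s\ge0\}$. For $s\in\Cp$ and $g\in H^{1/2}(S_R)$, let $u$ be the solution of
\begin{equation}\label{pde}
\begin{gathered}
-\Delta u+s^2u=0\ \text{ for } r=|x|>R,\qquad u=g\ \text{ on }S_R,\\
u=O(r^{-\sigma}),\quad \partial_ru+su=O(r^{-\sigma-1})\quad\text{uniformly as }r\to\infty,
\end{gathered}
\end{equation}
where $\sigma=(n-1)/2$ if $s\ne0$ and $\sigma=n-2$ if $s=0$. The Dirichlet-to-Neumann operator is $\DtN(s)g=\partial_ru|_{S_R}\in H^{-1/2}(S_R)$. The unique solvability of \eqref{pde} is classical (see \cite[Chs.~8--9]{McL}) and is needed only for this definition. Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $S_R$, and put
\[
\|g\|_s^2=\|g\|_{H^{1/2}(S_R)}^2+|s|\,\|g\|_{L^2(S_R)}^2 .
\]

\begin{theorem}\label{main}
The map $s\mapsto\DtN(s)$ is continuous from $\Cp$ to $L(H^{1/2}(S_R);H^{-1/2}(S_R))$ in operator norm. Let $\gamma_2=0$ and $\gamma_n=(n-1)/2$ for $n\ge3$. There is $C=C(n,R)$ such that, for all $s\in\Cp$ and $g,h\in H^{1/2}(S_R)$,
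\begin{enumerate}
\item[(i)] $\langle\DtN(s)g,\bar h\rangle=\langle g,\DtN(s)\bar h\rangle=\langle g,\overline{\DtN(\bar s)h}\rangle$;
\item[(ii)] $|\langle\DtN(s)g,\bar h\rangle|\le C\|g\|_s\|h\|_s$;
\item[(iii)] $(\gamma_n/R+\Re s)\,\|g\|_{L^2(S_R)}^2\le-\Re\langle\DtN(s)g,\bar g\rangle\le C\|g\|_s^2$;
\item[(iv)] $0<\mp\Im\langle\DtN(s)g,\bar g\rangle\le C\|g\|_s^2$ whenever $\pm\Im s>0$ and $g\ne0$.
\end{enumerate}
\end{theorem}

By separation of variables, this is a statement about the logarithmic derivative
\[
\Lambda_\mu(z)=-zK_\mu'(z)/K_\mu(z)
\]
of the modified Bessel function $K_\mu$. Let $Q=\{z:\Re z\ge0,\ \Im z\ge0\}$.

\begin{theorem}\label{scalar}
Let $\mu=0$ or $\mu\ge\frac12$. Then $\Lambda_\mu$ is holomorphic near every point of $\Cp\setminus\{0\}$, extends continuously to $\Cp$ with $\Lambda_\mu(0)=\mu$, and satisfies $\Lambda_\mu(\bar z)=\overline{\Lambda_\mu(z)}$. For $z\in Q$:
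\begin{enumerate}
\item[(a)] $\Im\Lambda_\mu(z)>0$ if $\Im z>0$;
\item[(b)] $\Re\Lambda_\mu(z)\ge\Re z+\frac12$ and $\Im\Lambda_\mu(z)\le\Im z$ if $\mu\ge\frac12$;
\item[(c)] $|\Lambda_0(z)-z-\frac14|\le\frac14$;
\item[(d)] $|\Lambda_\mu(z)-z-\frac12|\le\mu-\frac12$ and $|\Lambda_\mu(z)-\mu|\le|z|$ if $\mu\ge\frac12$.
\end{enumerate}
\end{theorem}

The spectral coefficients of \cite{GS} are $z_{m,\nu}=-\nu-\Lambda_{m+\nu}$, where $m\in\mathbb N_0$ and $\nu=(n-2)/2$. For $s\in\Cp$ and $(m,\nu)\ne(0,0)$, Theorem~\ref{scalar} gives at once
\begin{equation}\label{coeff}
\begin{aligned}
\nu+\tfrac12+\Re s&\le-\Re z_{m,\nu}(s)\le m+2\nu+\Re s, &\qquad 0&<\mp\Im z_{m,\nu}(s)\le|\Im s|,\\
\Re s&\le-\Re z_{0,0}(s)\le\tfrac12+\Re s, & 0&<\mp\Im z_{0,0}(s)\le\tfrac14+|\Im s|,
\end{aligned}
\end{equation}
where the right column assumes $\pm\Im s>0$.

\paragraph{Previous results.}
For purely imaginary $s$ and $n\in\{2,3\}$, estimates of this kind are due to N\'ed\'elec \cite{Ned}, Chandler-Wilde and Monk \cite{CM}, and Melenk and Sauter \cite{MS}. The general case is due to Gr\"a\ss le and Sauter \cite{GS}. Their main result, \cite[Thm.~3.4]{GS}, is Theorem~\ref{main} with strong continuity in place of norm continuity, and with the smaller constant $(n-2)/(2R)$ on the left of (iii). (The factor $1/R$ is missing from their statement; see Remark~\ref{radius}.) Their Theorem~4.1 gives \eqref{coeff} without $\Re s$ in the lower bounds, and with an unspecified constant in place of $\frac14$.

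Their proof first treats the imaginary axis. There it derives differential inequalities for $J_\mu^2+Y_\mu^2$ from Nicholson's integral, and uses the monotonicity of $x(J_\mu^2+Y_\mu^2)(x)$ and an error bound for the expansion of $J_0^2+Y_0^2$. It then passes to the half-plane using the theorem on the zeros of $K_\mu$, two-term asymptotics, and the weak and strong maximum principles. This is the only proof of the general theorem that I know. It is also the one outlined recently in \cite[Appendix~A]{ZG}.

\paragraph{What is new.}
The main contribution is the proof, which needs none of the tools just listed. We show that decaying solutions of a certain differential equation have $-zf'/f\in Q$ on $Q\setminus\{0\}$, and apply this to three explicit functions. Norm continuity, the discs in (c) and (d), and the better constants in (iii) and \eqref{coeff} are by-products.

The ingredients are classical. Integrating a differential equation against $\bar f$ along a complex path is Hille's Green's transform \cite{Hil}. The horizontal path is suggested by complex scaling, as used for absorbing layers (see, e.g., \cite{NW}). The two auxiliary functions are essentially Whittaker functions, obtained by the factorization method \cite{IH}. Identity \eqref{first} below is the first step of a recurrence used to compute $K_\mu$ \cite{Tem}.

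\section{The lemma}

Write $D=z\,\frac{d}{dz}$.

\begin{lemma}\label{key}
Let $b,c\ge0$. Let $f\not\equiv0$ be holomorphic on $\mathbb C\setminus(-\infty,0]$ and satisfy
\[
D^2f=(z^2+bz+c)f .
\]
Suppose that, for some $k$, $|f|+|Df|=O(|z|^ke^{-\Re z})$ as $z\to\infty$ in $Q$. Then on $Q\setminus\{0\}$ the function $f$ has no zeros and $L=-Df/f$ takes values in $Q$. Moreover, $|f|^2\Im L$ is nonincreasing outwards along every ray from $0$ in $Q$.
\end{lemma}

\begin{proof}
Put $E=-\bar f\,Df$ and fix $w\in Q\setminus\{0\}$. On the horizontal half-line $z=w+t$, $t\ge0$, we have $-dE/dt=z|f'|^2+\bar f\,D^2f/z$, and $E\to0$. Hence
\[
E(w)=\int_0^\infty\Big(z\,|f'(z)|^2+\Big(z+b+\frac cz\Big)|f(z)|^2\Big)\,dt,\qquad z=w+t .
\]
For $t>0$, both $z$ and $z+b+c/z$ have positive real part. So $\Re E(w)>0$, and in particular $f(w)\ne0$.

On the ray $z=e^tw$ we have $-dE/dt=|Df|^2+(z^2+bz+c)|f|^2$. Hence
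\[
\frac{d}{dt}\Im E=-(2\Re z+b)(\Im z)\,|f|^2\le0 .
\]
If $\Re w>0$, then $E\to0$ along the ray, so $\Im E(w)\ge0$. By continuity this also holds if $\Re w=0$. Since $E=|f|^2L$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{scalar}}

We use only the following basic facts \cite[\S10.25, 10.27.3, 10.29.2, 10.30.2--3]{DLMF}. For real $\mu$, the function $K_\mu=K_{-\mu}$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, is real on $(0,\infty)$, and solves $D^2K_\mu=(z^2+\mu^2)K_\mu$. Moreover,
\begin{gather}
DK_\mu=-\mu K_\mu-zK_{\mu-1},\qquad DK_{\mu-1}=(\mu-1)K_{\mu-1}-zK_\mu,\label{rec}\\
K_\mu(z)\sim\sqrt{\pi/(2z)}\;e^{-z}\qquad(z\to\infty\text{ in }\Cp),\label{inf}\\
K_0(z)\sim-\log z,\qquad K_1(z)\sim1/z\qquad(z\to0\text{ in }\Cp).\label{zero}
\end{gather}
By \eqref{rec} and \eqref{inf}, the decay hypothesis of Lemma~\ref{key} holds for every combination of $K_\mu$ and $K_{\mu-1}$ whose coefficients are polynomials in $\sqrt z$. All functions to which we apply the lemma have this form. We also note that
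\begin{gather}
(D\pm q)(D\mp q)=D^2\mp z-q^2\qquad\text{if }q=z+\text{const},\label{fac}\\
|u-v|\le|u+v|\qquad\text{if }u,v\in Q.\label{uv}
\end{gather}
The first is the product rule, and the second holds because $\Re(u\bar v)\ge0$. In Steps 1--3, the estimates are for $z\in Q\setminus\{0\}$.

\paragraph{Step 1: proof of (a).}
Lemma~\ref{key} applies to $f=K_\mu$, with $L=\Lambda_\mu$. Together with $K_\mu(\bar z)=\overline{K_\mu(z)}$, it shows that $K_\mu$ has no zeros in $\Cp\setminus\{0\}$. This gives the holomorphy and symmetry of $\Lambda_\mu$. By \eqref{rec},
\begin{equation}\label{ratio}
\Lambda_\mu=\mu+zK_{\mu-1}/K_\mu ,
\end{equation}
so $\Lambda_\mu(z)/z\to1$ at infinity by \eqref{inf}. On a ray in $Q$ with $\Im z>0$, the nonincreasing function $|K_\mu|^2\Im\Lambda_\mu$ is therefore eventually positive. Hence it is positive on the whole ray, which proves (a).

Formula \eqref{ratio} also gives $\Lambda_{1/2}=z+\frac12$, which settles $\mu=\frac12$. Assume from now on that $\mu\ne\frac12$.

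\paragraph{Step 2: proof of (b) and (c).}
Put $a=\mu^2-\frac14\neq0$, $q=z+\frac12$ and $F=-(D+q)K_\mu$. By \eqref{fac},
\[
(D-q)F=-(D^2-z^2-\tfrac14)K_\mu=-aK_\mu .
\]
Thus $F\not\equiv0$ and $(D+q)(D-q)F=aF$, that is,
\[
D^2F=(z^2+2z+\mu^2)F .
\]
By the lemma, $M=-DF/F$ lies in $Q$. Multiplying $F/K_\mu=\Lambda_\mu-q$ by $aK_\mu/F=M+q$ gives
\begin{equation}\label{first}
\Lambda_\mu-z-\tfrac12=\frac{\mu^2-\frac14}{M+z+\frac12}.
\end{equation}
The denominator lies in $Q$. For $\mu>\frac12$ the fraction therefore has real part $\ge0$ and imaginary part $\le0$, which is (b). For $\mu=0$, \eqref{first} reads
\[
\Lambda_0-z-\tfrac14=\frac14\cdot\frac{(M+z)-\frac12}{(M+z)+\frac12},
\]
and (c) follows from \eqref{uv}.

\paragraph{Step 3: proof of (d).}
Put $\alpha=\mu-\frac12>0$ and $G_\pm=\sqrt z\,(K_\mu\pm K_{\mu-1})$. The sum and difference of the relations \eqref{rec} give
\[
(D+z)G_+=-\alpha G_-,\qquad (D-z)G_-=-\alpha G_+ .
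\]
Thus $G_-\not\equiv0$, since otherwise $G_+\equiv0$ and $K_\mu\equiv0$. By \eqref{fac},
\[
D^2G_-=(z^2+z+\alpha^2)G_- .
\]
By the lemma, $N=-DG_-/G_-$ lies in $Q$. Since $\alpha G_+/G_-=N+z$, formula \eqref{ratio} becomes
\[
\Lambda_\mu-\mu=z\,\frac{G_+-G_-}{G_++G_-}=z\,\frac{(N+z)-\alpha}{(N+z)+\alpha}.
\]
Adding $\alpha-z$ to both sides gives
\[
\Lambda_\mu-z-\tfrac12=\alpha\,\frac{(N+\alpha)-z}{(N+\alpha)+z}.
\]
Both fractions have modulus at most $1$ by \eqref{uv}. This proves (d).

\paragraph{The origin.}
As $z\to0$ in $\Cp$, we have $\Lambda_\mu(z)\to\mu$. For $\mu\ge\frac12$ this follows from (d) and symmetry. For $\mu=0$ it follows from $\Lambda_0=zK_1/K_0$ and \eqref{zero}. The bounds (b)--(d) extend to $z=0$ by continuity. \qed

\section{Proof of Theorem \ref{main}}

Let $(Y_{mj})$ be a real orthonormal basis of $L^2(S_R)$ consisting of spherical harmonics, where $m$ is the degree, and let $g_{mj}=\langle g,Y_{mj}\rangle$. We use the standard fact that $\|g\|^2_{H^{\pm1/2}(S_R)}$ is equivalent to $\sum(1+m)^{\pm1}|g_{mj}|^2$, with constants depending only on $n$ and $R$ \cite[Ch.~1, Rem.~7.6]{LM}. In particular, $\|g\|_s^2$ is equivalent to $\sum(1+m+|s|)|g_{mj}|^2$, uniformly in $s$.

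\paragraph{Separation of variables.}
We recall the usual argument. Each spherical-harmonic coefficient $\phi(r)$ of degree $m$ of the solution $u$ inherits the conditions at infinity in \eqref{pde} and solves
\[
\phi''+\frac{n-1}{r}\phi'=\Big(s^2+\frac{m(m+n-2)}{r^2}\Big)\phi .
\]
For $s\ne0$, one solution is $\psi=r^{-\nu}K_{m+\nu}(sr)$. It satisfies the same conditions at infinity, by \eqref{inf} and because $\Lambda_{m+\nu}(z)-z$ is bounded. The constant
\[
r^{n-1}(\phi\psi'-\phi'\psi)=r^{n-1}\big(\phi(\psi'+s\psi)-(\phi'+s\phi)\psi\big)=O(1/r)
\]
is therefore zero, so $\phi$ is a multiple of $\psi$. For $s=0$, $\phi$ is a multiple of $r^{-m-2\nu}$, because the second solution $r^m$ (or $\log r$, if $m=\nu=0$) is not $O(r^{2-n})$. In both cases,
\begin{equation}\label{diag}
\DtN(s)g=-\sum_{m,j}\lambda_m(s)\,g_{mj}Y_{mj},\qquad
\lambda_m(s)=\frac{\nu+\Lambda_{m+\nu}(sR)}{R}.
\end{equation}

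\paragraph{Proof of (i)--(iv).}
By Theorem~\ref{scalar}, each $\lambda_m$ is continuous on $\Cp$, and
\begin{gather*}
\lambda_m(\bar s)=\overline{\lambda_m(s)},\qquad
|\lambda_m(s)|\le\frac{m+n}{R}+|s|,\\
\Re\lambda_m(s)\ge\frac{\gamma_n}{R}+\Re s,\qquad
\pm\Im\lambda_m(s)>0\quad\text{if }\pm\Im s>0 .
\end{gather*}
Insert these four facts into $-\langle\DtN(s)g,\bar h\rangle=\sum\lambda_m(s)\,g_{mj}\overline{h_{mj}}$. The first gives (i), since the $Y_{mj}$ are real. The second and the Cauchy--Schwarz inequality give (ii), and hence the upper bounds in (iii) and (iv). The last two give the lower bounds in (iii) and (iv).

\paragraph{Continuity.}
By Theorem~\ref{scalar}(d), $|\lambda_m(s)-\lambda_m(0)|\le|s|$ for all $m\ge1$. So for $s,s_0\in\Cp$ and any integer $\ell\ge1$,
\[
\|\DtN(s)-\DtN(s_0)\|\le C\sup_m\frac{|\lambda_m(s)-\lambda_m(s_0)|}{1+m}
\le C\max_{m<\ell}|\lambda_m(s)-\lambda_m(s_0)|+C\,\frac{|s|+|s_0|}{1+\ell}.
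\]
Let $s\to s_0$ and then $\ell\to\infty$. \qed

\begin{remark}\label{radius}
The constant $\gamma_n/R$ in (iii) is optimal. For $n=2$, take $s=0$ and $g=1$. For $n\ge3$, take $g=1$ and $s=ik$ with $k\to\infty$. The denominator in \eqref{first} has modulus at least $|z|$, so $\Re\lambda_0(ik)\to(n-1)/(2R)$.

In \cite[Thm.~3.4(iii)]{GS} the constant is printed as $(n-2)/2$. The proof there takes $R=1$ and rescales, which gives $(n-2)/(2R)$, the form quoted in \cite{ZG}. For $n\geq3$, optimality shows that the inequality as printed holds for all $s$ and $g$ exactly when $R\le(n-1)/(n-2)$. Thus Theorem~\ref{main} contains it for every radius for which it is true.
\end{remark}

\section{The Friedrichs-type inequality}

The second main result of \cite{GS} also follows directly. Their Theorem~3.5 is the case $\partial_rv=\DtN(s)v$ of the next statement.

\begin{corollary}
Let $n\ge3$, and let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain with $S_R\subset\partial\Omega$. There is $C_F=C_F(\Omega,R)$ such that, for all $v\in H^1(\Omega)$ and $s\in\Cp$,
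\[
\|v\|_{L^2(\Omega)}^2\le C_F^2\Big(\|\nabla v\|_{L^2(\Omega)}^2+\|\DtN(s)(v|_{S_R})\|_{H^{-1/2}(S_R)}^2\Big).
\]
\end{corollary}

\begin{proof}
Let $v_\Omega$ and $v_S$ be the means of $v$ over $\Omega$ and $S_R$. Poincar\'e's inequality gives $\|v-v_\Omega\|_{H^1(\Omega)}\le C\|\nabla v\|_{L^2(\Omega)}$. The trace theorem then gives $|v_S-v_\Omega|\le C\|\nabla v\|_{L^2(\Omega)}$. It remains to bound $v_S$. By \eqref{diag},
\[
\langle\DtN(s)(v|_{S_R}),1\rangle=-\lambda_0(s)\,|S_R|\,v_S ,
\]
and $|\lambda_0(s)|\ge\gamma_n/R\ge1/R$. Hence $|v_S|\le C\|\DtN(s)(v|_{S_R})\|_{H^{-1/2}(S_R)}$, with $C$ independent of $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} S.~N. Chandler-Wilde and P.~Monk, Wave-number-explicit bounds in time-harmonic scattering, \emph{SIAM J. Math. Anal.} 39 (2008), 1428--1455.

\bibitem{GS} B.~Gr\"a\ss le and S.~A. Sauter, Dirichlet-to-Neumann operator for the Helmholtz problem with general wavenumbers on the $n$-sphere, arXiv:2503.18837 (2025).

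\bibitem{Hil} E.~Hille, Oscillation theorems in the complex domain, \emph{Trans. Amer. Math. Soc.} 23 (1922), 350--385.

\bibitem{IH} L.~Infeld and T.~E. Hull, The factorization method, \emph{Rev. Mod. Phys.} 23 (1951), 21--68.

\bibitem{LM} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{MS} J.~M. Melenk and S.~A. Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, \emph{Math. Comp.} 79 (2010), 1871--1914.

\bibitem{NW} L.~Nannen and M.~Wess, Complex scaled infinite elements for exterior Helmholtz problems, arXiv:1907.09746 (2019).

\bibitem{Ned} J.-C. N\'ed\'elec, \emph{Acoustic and Electromagnetic Equations}, Springer, 2001.

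\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 10, \texttt{https://dlmf.nist.gov/10}.

\bibitem{Tem} N.~M. Temme, On the numerical evaluation of the modified Bessel function of the third kind, \emph{J. Comput. Phys.} 19 (1975), 324--337.

\bibitem{ZG} W.~Zhang and Y.~Gao, Limiting absorption principle for the Helmholtz equation with sign-changing coefficients in multilayer spheres, arXiv:2605.24826 (2026).

\end{thebibliography}
\end{document}
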